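\documentclass[12pt]{amsart}
\usepackage[margin=1in, centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Kl}{\mathrm{Kl}}

\title[Sign changes of Kloosterman sums]{A short proof of the sign changes of Kloosterman sums with almost prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang and Zhong showed that the Kloosterman sum $\Kl(1;q)$ takes each sign infinitely often on square-free $q$ with at most six prime factors. We give a short proof, with four in place of six. If $3<p_1<p_2<p_3$ are primes in arithmetic progression, then the product of the Kloosterman sums to the moduli $p_1p_3$, $2p_1p_2$, $2p_2p_3$ is positive, and it becomes negative when each modulus is multiplied by $3$. The classical theorem of van der Corput supplies the progressions. The proof needs no sieve, spectral theory, Weil bound, equidistribution of Kloosterman sums or numerical computation.
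\bigskip

\textbf{Keywords} Kloosterman sum; Sign change; Twisted multiplicativity; Arithmetic progressions of primes
\bigskip

\textbf{MSC(2020)} 11L05, 11P32
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For integers $q\ge 1$ and $m$, consider the normalized Kloosterman sum
$$
\Kl(m;q)=\frac{1}{\sqrt q}\mathop{{\sum}^*}_{y\,(q)}e\left(\frac{my+\overline y}{q}\right).
$$
These real numbers entered number theory through Kloosterman's work on quadratic forms \cite{Kloosterman}. Weil \cite{Weil} proved that $|\Kl(m;p)|\le 2$ for primes $p$, and Katz \cite{Katz1980} predicted how the values fill this range.

\begin{conjecture}
Fix $m\neq0$. As $p$ runs over the primes, the numbers $\Kl(m;p)$ equidistribute in $[-2,2]$ for the measure $\frac{1}{2\pi}\sqrt{4-t^2}\,\mathrm{d}t$.
\end{conjecture}

Katz \cite{Katz1988} proved the ``vertical'' analogue, in which $m$ varies modulo a large prime. It is still unknown whether $\Kl(1;p)$ takes each sign infinitely often.

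Fouvry and Michel \cite{FM} obtained both signs on square-free moduli with at most $23$ prime factors. This number was lowered to $18$ by Sivak-Fischler \cite{SF}, to $15$ by Matom\"aki \cite{Matomaki}, to $10$ and $7$ by Xi \cite{Xi2015,Xi2018}, and to $6$ by Zhang and Zhong \cite[Theorem 1.2]{ZZ}. Since then Xiao \cite{Xiao} has reached $5$, and Xiao and Li \cite{XL} have reached $4$. Matom\"aki and Xi \cite{MX} and Hu, Liu and Zhang \cite{HLZ} independently reached $3$, which is also claimed in \cite{Liu}. In this line of work one combines a sieve with the spectral theory of automorphic forms and the vertical Sato--Tate law, and then compares numerical constants.

A different route was found by Li and Zhong \cite{LZ}, who obtained both signs on products of exactly three primes. Their paper is the closest to ours. They use moduli $rPQ$ in which $P$ and $Q$ are prime values of linear forms, arranged so that moduli sharing the prime $P$ also share their local factor at $P$; see \cite[(2.15)]{LZ}. They then prove cancellation in a weighted sum over a large graph of such moduli. This uses the theorem of Tao and Ter\"av\"ainen on arbitrarily many linear forms in primes, together with moment estimates from $\ell$-adic cohomology.

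We use the same matching of local factors. The new point is that three moduli can be arranged in a triangle, so that every unknown factor occurs exactly twice. The sign of the product of the three sums can then be read off, and no Kloosterman sum has to be estimated.

\subsection{Our result}

\begin{theorem}\label{main}
Let $3<p_1<p_2<p_3$ be primes in arithmetic progression. Then
\begin{align}
\Kl(1;p_1p_3)\,\Kl(1;2p_1p_2)\,\Kl(1;2p_2p_3)&>0,\label{plus}\\
\Kl(1;3p_1p_3)\,\Kl(1;6p_1p_2)\,\Kl(1;6p_2p_3)&<0.\label{minus}
\end{align}
Moreover, for either sign and all large $X$,
\begin{equation}\label{count}
\#\left\{q\le X:\ q\ \text{square-free},\ \omega(q)\le4,\ \pm\Kl(1;q)>0\right\}\gg\frac{X}{(\log X)^3}.
\end{equation}
In particular, $\Kl(1;q)$ changes sign infinitely often on square-free $q$ with $\omega(q)\le 4$, and hence on square-free $q$ with $\omega(q)\le6$.
\end{theorem}

The last assertion is the theorem of Zhang and Zhong. The sieve arguments, including theirs, pass through the larger count $X/\log X$. That count is not part of the statement of their theorem, and we do not recover it.

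\medskip
{\bf Notations } We use the following conventions.

$\bullet$ $e(t)=e^{2\pi it}$, and $\omega(q)$ is the number of distinct primes dividing $q$.

$\bullet$ $x\equiv y\ (q)$ is a congruence modulo $q$, and $\overline y$ is the inverse of $y$ to the modulus at hand.

$\bullet$ A star restricts a sum to reduced residue classes.

$\bullet$ $\mu$, $\phi$ and $\Lambda$ are the functions of M\"obius, Euler and von Mangoldt.

\section{Preliminary}

\subsection{Local factors}

For $n\ge1$ and $(x,n)=1$, put
$$
k(x;n)=\frac1{\sqrt n}\mathop{{\sum}^*}_{y\,(n)}e\left(\frac{\overline x\,(y+\overline y)}{n}\right),
$$
so that $\Kl(1;n)=k(1;n)$. The substitution $y\mapsto-y$ shows that $k(x;n)$ equals both its complex conjugate and $k(-x;n)$. Thus
\begin{equation}\label{even}
k(x;n)\ \text{is real, and}\ k(x;n)=k(x';n)\ \text{whenever}\ x\equiv\pm x'\ (n).
\end{equation}
Every unit modulo $3$ is $\pm1$, so
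\begin{equation}\label{small}
k(x;1)=1,\qquad k(x;3)=\frac{e(2/3)+e(4/3)}{\sqrt3}=-\frac1{\sqrt3}.
\end{equation}

\subsection{Outline of the proof}

If $a+b=c$, then modulo any one of $a,b,c$ the other two agree up to sign. Together with \eqref{even}, this leads to the following identity.

\begin{proposition}\label{triangle}
Let $\ell,a,b,c$ be pairwise coprime positive integers with $a+b=c$. Then
$$
\Kl(1;\ell ab)\,\Kl(1;\ell bc)\,\Kl(1;\ell ca)=k(ab;\ell)\,k(bc;\ell)\,k(ca;\ell)\,R^2,
$$
where $R$ is the real number $k(\ell b;a)\,k(\ell c;b)\,k(\ell a;c)$.
\end{proposition}

By \eqref{small}, the right side is non-negative for $\ell=1$ and non-positive for $\ell=3$. A well-known fact makes these inequalities strict.

\begin{proposition}\label{nonzero}
If $q$ is square-free, then $\Kl(1;q)\ne0$.
\end{proposition}

The theorem will follow on taking $(a,b,c)=(p_1,p_3,2p_2)$.

\section{Some Lemmas}

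The first lemma is the usual twisted multiplicativity.

\begin{lemma}\label{CRT}
If $m,n\ge1$ and $x,m,n$ are pairwise coprime, then
$$
k(x;mn)=k(xn;m)\,k(xm;n).
$$
\end{lemma}

\begin{proof}
Let $n\overline n\equiv1\ (m)$ and $m\overline m\equiv1\ (n)$. Then $n\overline n+m\overline m\equiv1\ (mn)$, so
$$
e\left(\frac t{mn}\right)=e\left(\frac{\overline n t}{m}\right)e\left(\frac{\overline m t}{n}\right)
$$
for every integer $t$. Take $t=\overline x(y+\overline y)$ and sum over the units $y$ modulo $mn$. By the Chinese remainder theorem, the reductions of $y$ run independently over the units modulo $m$ and modulo $n$.
\end{proof}

The second lemma is the only analytic ingredient.

\begin{lemma}\label{AP}
Let $T(N)$ be the number of triples of primes $3<p_1<p_2<p_3\le N$ with $p_1+p_3=2p_2$. Then $T(N)\gg N^2/(\log N)^3$ for all large $N$.
\end{lemma}

\begin{proof}
This is the counting form of van der Corput's theorem \cite{vdC}. Its standard proof is recalled in Appendix \ref{app}.
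\end{proof}

\section{Proof of the second Proposition}

The argument is classical. By Lemma \ref{CRT}, we have $\Kl(1;q)=\prod_{p\mid q}k(q/p;p)$, so it suffices to show that $k(x;p)\neq0$ for a prime $p\nmid x$. The number $\sqrt p\,k(x;p)$ is a sum of $p-1$ powers of $\zeta=e(1/p)$. It therefore equals $f(\zeta)$ for some $f\in\mathbb Z[t]$ with $f(1)=p-1$. If $f(\zeta)=0$, then the minimal polynomial $1+t+\dots+t^{p-1}$ of $\zeta$ divides $f$ in $\mathbb Z[t]$. Putting $t=1$ gives $p\mid p-1$, which is impossible. \qed

\section{Proof of the first Proposition}

Applying Lemma \ref{CRT} twice to each sum, we get
\begin{align*}
\Kl(1;\ell ab)&=k(ab;\ell)\,k(\ell b;a)\,k(\ell a;b),\\
\Kl(1;\ell bc)&=k(bc;\ell)\,k(\ell c;b)\,k(\ell b;c),\\
\Kl(1;\ell ca)&=k(ca;\ell)\,k(\ell a;c)\,k(\ell c;a).
\end{align*}
The three middle factors have product $R$. Since $a\equiv c\ (b)$, $b\equiv-a\ (c)$ and $c\equiv b\ (a)$, it follows from \eqref{even} that
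$$
k(\ell a;b)=k(\ell c;b),\qquad k(\ell b;c)=k(\ell a;c),\qquad k(\ell c;a)=k(\ell b;a).
$$
So the three last factors also have product $R$. Multiplying the three lines gives the identity. \qed

\section{Proof of the Theorem}\label{proof}

Put $a=p_1$, $b=p_3$ and $c=2p_2$. These integers are square-free, pairwise coprime and prime to $3$, and $a+b=c$. Apply Proposition \ref{triangle} with $\ell=1$ and with $\ell=3$. By \eqref{small}, the product in \eqref{plus} is the square of a real number, and the product in \eqref{minus} is $-3^{-3/2}$ times the square of a real number. Neither product vanishes, by Proposition \ref{nonzero}. This proves \eqref{plus} and \eqref{minus}.

Three real numbers with positive product include a positive one, and three with negative product include a negative one. Hence, for either sign, every progression counted by $T(N)$ gives a square-free $q\le6N^2$ with $\omega(q)\le4$ and $\pm\Kl(1;q)>0$. The two prime factors of $q$ exceeding $3$ are terms of the progression, and two distinct numbers lie in at most three increasing three-term progressions. So we obtain at least $T(N)/3$ different moduli of each sign. Lemma \ref{AP} with $N=\lfloor\sqrt{X/6}\rfloor$ now gives \eqref{count}. \qed

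\section{Conclusion}

Each of the four primes in a modulus such as $6p_1p_2$ has a role. The two large primes give the factors that pair off. The prime $2$ is present because one of $a$, $b$, $a+b$ must be even. The prime $3$ supplies the minus sign.

Longer cycles avoid the prime $2$, at the price of a much deeper input. Green and Tao \cite{GT} proved that the primes contain infinitely many non-constant arithmetic progressions of any given length. This gives a quick proof of the qualitative conclusion of Li and Zhong \cite{LZ}. It plays no part in Theorem \ref{main}.

\begin{proposition}
The sum $\Kl(1;q)$ takes each sign infinitely often on products of exactly three distinct primes.
\end{proposition}

\begin{proof}
Let $P_j=P_0+jd$, $0\le j\le15$, be primes with $P_0>5$ and $d>0$. Consider the eight moduli
$$
3P_0P_5,\ \ 3P_5P_{10},\ \ 3P_{10}P_{15},\qquad
5P_0P_3,\ \ 5P_3P_6,\ \ 5P_6P_9,\ \ 5P_9P_{12},\ \ 5P_{12}P_{15}.
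$$
Each has the form $rPP'$ with $r\in\{3,5\}$ and $r(P'-P)=15d$. By Lemma \ref{CRT} and \eqref{even},
$$
\Kl(1;rPP')=k(PP';r)\,k(15d;P)\,k(15d;P').
$$
Every $P_j$ that occurs in the list occurs exactly twice. Also $k(x;3)<0$, while
$$
\sqrt5\,k(x;5)=2+2\cos(4\pi\overline x/5)>0.
$$
With Proposition \ref{nonzero}, this shows that the product of the eight sums is negative. As eight is even, both signs occur among them. There are infinitely many such progressions, and each modulus arises from only finitely many.
\end{proof}

Two problems remain outside this argument.

{\bf Challenge 1: The number of moduli.} The count \eqref{count} asks for three large primes in progression, although each modulus contains only two of them. We do not know whether identities of this kind can give the order $X/\log X$.

{\bf Challenge 2: Two prime factors.} All our moduli contain two large primes, and the minus sign comes from a third prime. For products of two primes, Drappeau and Maynard \cite{DM} obtained sign changes assuming the existence of exceptional zeros of Dirichlet $L$-functions.

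\appendix
\section{}\label{app}

For completeness we prove Lemma \ref{AP}, following the treatment of Vinogradov's three primes theorem in \cite{Davenport}. Let $N$ be a large integer, and put
$$
L=\log N,\qquad S(\alpha)=\sum_{n\le N}\Lambda(n)e(n\alpha),\qquad U(\beta)=\sum_{n\le N}e(n\beta).
$$
We quote two textbook estimates, in which $(h,m)=1$. For fixed $B>0$, the Siegel--Walfisz theorem gives a constant $\delta>0$ such that
\begin{equation}\label{major}
S\left(\frac hm+\beta\right)=\frac{\mu(m)}{\phi(m)}U(\beta)+O\left(Ne^{-\delta\sqrt L}\right)\qquad\text{if } m\le L^B,\ |\beta|\le \frac{L^B}N;
\end{equation}
see \cite[Chapter 26]{Davenport}. Vinogradov's estimate \cite[Chapter 25]{Davenport} is
\begin{equation}\label{minor}
S(\alpha)\ll\left(Nm^{-1/2}+N^{4/5}+N^{1/2}m^{1/2}\right)L^4\qquad\text{if }\left|\alpha-\frac hm\right|\le\frac1{m^2}.
\end{equation}

We evaluate
$$
I=\sum_{\substack{n_1,n_2,n_3\le N\\ n_1+n_3=2n_2}}\Lambda(n_1)\Lambda(n_2)\Lambda(n_3)=\int_0^1S(\alpha)^2S(-2\alpha)\,\mathrm{d}\alpha.
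$$
Let $M=L^{12}$, and let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the disjoint arcs $|\alpha-h/m|\le M/N$ with $1\le h\le m\le M$ and $(h,m)=1$. For $\alpha\notin\mathfrak M$, Dirichlet's approximation theorem lets us apply \eqref{minor} with $M<m\le N/M$, so $S(\alpha)\ll NL^{-2}$. By Cauchy's inequality and Parseval's identity, these $\alpha$ contribute
$$
\ll NL^{-2}\sum_{n\le N}\Lambda(n)^2\ll N^2/L.
$$

The fraction $-2h/m$ has reduced denominator $m'=m/(m,2)$. By \eqref{major} with $B=13$, the contribution of $\mathfrak M$ is
$$
\sum_{m\le M}\frac{\mu(m)^2\mu(m')}{\phi(m)\phi(m')}\int_{-M/N}^{M/N}U(\beta)^2U(-2\beta)\,\mathrm{d}\beta+O\left(M^3N^2e^{-\delta\sqrt L}\right).
$$
The sum over $m$ tends to $2C$, where $C=\prod_{p>2}\left(1-(p-1)^{-2}\right)>0$. The integrand is $O(N\beta^{-2})$ for $0<|\beta|\le\frac12$, so extending the integral to $[-\frac12,\frac12]$ costs $O(N^2/M)$. The extended integral counts the pairs $n_1,n_3\le N$ of equal parity, and so equals $N^2/2+O(1)$. Hence $I=(C+o(1))N^2$.

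The terms of $I$ with $n_1=n_3$, or with some $n_i$ equal to $2$, $3$ or a proper prime power, contribute $O(N^{3/2}L^3)$. There remain $2T(N)$ non-zero terms, each at most $L^3$. Therefore $T(N)\gg N^2/L^3$. \qed

\end{document}
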